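\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}

\title{Small-time asymptotics of stopped L\'evy bridges:\\
a sharp integral test and expansions of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figueroa-L\'opez and Tankov found the leading small-time term for the exit of a L\'evy bridge from an interval. We prove their formula in $\R^d$, for arbitrary open sets and bounded measurable test functions, with no smoothness or lower bound on the L\'evy density. For pure-jump processes, the formula holds for every L\'evy density below a nonincreasing radial majorant $H$ if and only if $\int_0^1r^{(d\vee2)+1}H(r)\,dr<\infty$. The counterexamples also show that the original statement needs an additional hypothesis. On the line, we identify the second term for processes of infinite variation and obtain an expansion of arbitrary order for smooth L\'evy densities. For the Cauchy process the remainder is of exact order $t^3\log(1/t)$, where the known bound was $t^{5/2}$.
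\end{abstract}

\section{Introduction}

For a L\'evy process $X$ with L\'evy density $s$ and transition density $f_t$, the basic small-time result is the formula of L\'eandre \cite{Le},
\begin{equation}\label{leandre}
\lim_{t\to0}t^{-1}f_t(z)=s(z)\qquad(z\ne0).
\end{equation}
Refinements are due to Picard \cite{Pi} and to Figueroa-L\'opez and Houdr\'e \cite{FH}; for related bounds see Kaleta and Sztonyk \cite{KS} and Grzywny and Szczypkowski \cite{GS}. Such density estimates usually rest on a lower bound for the activity of the small jumps, or on a priori bounds for $f_t$.

Figueroa-L\'opez and Tankov \cite{FT} obtained a counterpart of \eqref{leandre} for bridges. Let $\tau$ be the exit time from an open set $D$, let $\varphi$ be bounded, and define $q_t$ by
\begin{equation}\label{defq}
\E_x[\varphi(X_\tau);\ \tau\le t,\ X_t\in dy]=q_t(x,y)\,dy .
\end{equation}
Thus $q_t(x,y)/f_t(y-x)$ is the mean of $\varphi(X_\tau)\one_{\tau\le t}$ under the bridge from $x$ to $y$. Their main result \cite[Theorem 2.1]{FT} concerns an interval $D$, a positive $C^1$ L\'evy density and a Lipschitz function $\varphi$. It asserts that, uniformly for $y\in D$ away from the boundary,
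\begin{equation}\label{main}
q_t(x,y)=\frac{t^2}2I_\varphi(x,y)+o(t^2),\qquad
I_\varphi(x,y):=\int_{D^c}\varphi(v)s(v-x)s(y-v)\,dv .
\end{equation}
Under a unimodality assumption they also give an explicit error bound of order $t^{5/2}$, on which they base an adaptive Monte Carlo scheme. We know of no later improvement of the hypotheses or of the rate.

Our first aim is to find out when \eqref{main} is true. Let $H$ be positive and nonincreasing. We prove that \eqref{main} holds for all pure-jump L\'evy processes in $\R^d$ with $s(z)\le H(|z|)$ if and only if
\begin{equation}\label{test}
\int_0^1r^{\beta-1}H(r)\,dr<\infty,\qquad\beta:=(d\vee2)+2 .
\end{equation}
No regularity of $s$, $\varphi$ or $\partial D$ is required. We only ask that the segment $[x,y]$ lie in $D$, as in Ciesielski's theorem \cite{Ci} for Brownian motion. For $d\ge2$, condition \eqref{test} says that $H(|z|)$ is itself a L\'evy density near the origin. For $d=1$ one more power is allowed, and the critical majorant is $r^{-4}$.

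The intuition behind \eqref{main} is that one large jump leaves $D$ and a second one returns. The competing scenario is an excursion made of very many tiny jumps. It is unlikely, but if these jumps lie close to a lattice or a hyperplane, its endpoint can have a huge density. Condition \eqref{test} is exactly what prevents this. When it fails, we construct smooth positive L\'evy densities for which $q_t$ is unbounded on every open subset of $D$, for every $t$.

Our second aim is to determine the remainder when $D$ is an interval. For processes of infinite variation we show that it equals
\[
\Big(\sum_{v\in\partial D}\varphi(v)s(v-x)s(y-v)+o(1)\Big)
\int_0^t\frac{(t-u)^2}{2u}\,\E_0[X_u^+\wedge1]\,du ,
\]
and for smooth $s$ and $\varphi$ we expand $q_t$ to every order. The second term comes from the expected supremum of the small jumps. The same quantity governs the spectral heat content; see Grzywny, Park and Song \cite{GPS}, and Park \cite{Pa} for a further term in the stable case. Fractional powers in expansions of $\PP(X_t>y)$ were found by Marchal \cite{Ma}.

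As in \cite{Le,FT}, we condition on the number of large jumps. The main new ingredient is a density bound on the event that there is none (Proposition \ref{key}). Its proof combines the representation of processes with exchangeable increments (Kallenberg \cite{Ka}) with a level-set argument in the spirit of Hal\'asz \cite{Ha}. The counterexamples are lacunary, like the classical constructions of irregular infinitely divisible laws (see Tucker \cite{Tu}).

Section \ref{first} presents the first-order results and Section \ref{higher} the higher-order ones. Section \ref{examples} gives examples. The longer proofs are collected in the Appendix.

\section{Small-time asymptotics under an integral test}\label{first}

Let $X$ be a L\'evy process in $\R^d$ with Gaussian covariance $\Sigma$, L\'evy measure $\nu$ and arbitrary drift. It starts from $x$ under $\PP_x$, and $\PP=\PP_0$. The Lebesgue measure of $B$ is written $|B|$. Except in Theorem \ref{sharp}, we assume:
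\begin{itemize}
\item[(A1)] $\nu$ has a density $s$ with $s(z)\le H(|z|)$, where $H:(0,\infty)\to(0,\infty)$ is nonincreasing;
\item[(A2)] either $\Sigma$ is invertible, or $\Sigma=0$ and \eqref{test} holds.
\end{itemize}
On its own, (A1) only says that $s$ is bounded away from the origin. For $d=1$, both assumptions hold whenever $s$ is monotone on each half-line, hence for all self-decomposable processes.

For $\varepsilon\in(0,1)$, take a smooth $c_\varepsilon$ with $\one_{|z|\ge\varepsilon}\le c_\varepsilon(z)\le\one_{|z|\ge\varepsilon/2}$, and put $g:=c_\varepsilon s$ and $\lambda:=\int g$. We realize $X-X_0$ as the sum of a compound Poisson process with L\'evy density $g$ and an independent L\'evy process $Y$ with jumps bounded by $\varepsilon$. The jumps of the former are called \emph{big}, and $N_t$ counts them. Set
\[
U_t:=\sup_{u\le t}|Y_u|,\qquad\dev_tY:=\sup_{u\le t}\Big|Y_u-\frac utY_t\Big|\le2U_t .
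\]
Doob's inequality gives $\E U_t^2=O(t)$. The next bound is standard.

\begin{lemma}\label{tail}
If $\eta>0$, $p\in\mathbb N$ and $\varepsilon\le\eta/(3p)$, then $\PP(U_t\ge\eta)=O(t^p)$.
\end{lemma}
\begin{proof}
Let $\sigma_0=0$ and $\sigma_i=\inf\{u>\sigma_{i-1}:|Y_u-Y_{\sigma_{i-1}}|>\eta/(3p)\}$. Then $|Y|\le2\eta/3$ on $[0,\sigma_p]$. By the strong Markov property, $\PP(U_t\ge\eta)\le\PP(\sigma_1\le t)^p\le(C\,\E U_t^2)^p$.
\end{proof}

The analogous bound for the density of $Y_t$ can fail under (A1)--(A2), as Example \ref{drift} shows. It does hold once nearly straight paths are discarded.

\begin{prop}\label{key}
Let $\eta>0$ and $p\in\mathbb N$. For every sufficiently small $\varepsilon$ there are $C,t_0>0$ such that
\[
\PP(\dev_tY\ge\eta,\ Y_t\in B)\le Ct^p|B|\qquad\text{for all $t\le t_0$ and all Borel sets $B$.}
\]
\end{prop}

For an open set $D\subset\R^d$ and $\delta\in(0,1)$, let $\tau:=\inf\{u\ge0:X_u\notin D\}$ and
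\[
\mathcal D_\delta:=\{(x,y):|x|\le1/\delta,\ \dist([x,y],D^c)\ge\delta\}.
\]
The two main results of this section are proved in Appendix \ref{appA}, along with the propositions.

\begin{theorem}\label{thm1}
Let $D$ be open and $\delta\in(0,1)$. For all small $t$ and every Borel function $\varphi$ with $|\varphi|\le1$, the measure in \eqref{defq} has a density on $\{y:(x,y)\in\mathcal D_\delta\}$. The density can be chosen so that
\[
\lim_{t\to0}\ \sup_{|\varphi|\le1}\ \sup_{(x,y)\in\mathcal D_\delta}
\Big|\frac{q_t(x,y)}{t^2}-\frac12I_\varphi(x,y)\Big|=0 .
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $H:(0,\infty)\to(0,\infty)$ be nonincreasing, and suppose that \eqref{test} fails. There is a symmetric L\'evy process in $\R^d$ with $\Sigma=0$ such that:
\begin{enumerate}
\item[(i)] its L\'evy density is $C^\infty$ on $\R^d\setminus\{0\}$, satisfies $0<s(z)\le H(|z|)$, and has all derivatives bounded outside each neighborhood of the origin;
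\item[(ii)] $X_t$ has a strictly positive density for every $t>0$;
\item[(iii)] for $\varphi\equiv1$, every $t>0$ and every bounded open $D\ni0$, the function $q_t(0,\cdot)$ is essentially unbounded on every nonempty open subset of $D$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
For $d=1$ this process satisfies all the standing assumptions of \cite{FT}, so Theorem 2.1 there is not valid as stated. The step that fails is the bound in their Lemma 2.1(ii), quoted from \cite{Le}: that for small $\varepsilon$ the density of $Y_t$ is $O(t^p)$ on $\{|z|\ge\eta\}$. This bound does hold under their unimodality assumption. Whenever it holds, our Theorems \ref{thm1}, \ref{second} and \ref{all} remain true without (A2); see step (1) of Section \ref{proof1}. Thus every case covered by their argument is retained.
\end{remark}

\begin{remark}
Condition \eqref{test} is optimal as a condition on the majorant, although an individual process may satisfy \eqref{main} without it. A nonzero singular $\Sigma$ cannot be admitted in (A2): for Brownian motion along a line in $\R^2$ and a disc $D$, the measure \eqref{defq} is singular. Example \ref{drift} shows that the segment condition cannot be dropped either.
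\end{remark}

To pass to the bridge one divides by $f_t(y-x)$. In \cite{FT}, formula \eqref{leandre} is assumed at this point. Our method proves it under mild conditions.

\begin{prop}\label{denominator}
Suppose that $s$ is continuous on $\R^d\setminus\{0\}$. If $\Sigma=0$, suppose also that
\begin{equation}\label{extra}
\sup_{0<r<1}\Big|\int_{r<|z|\le1}z\,s(z)\,dz\Big|<\infty
\qquad\text{or}\qquad
\liminf_{r\to0}\frac{\nu(|z|>r)}{\log^2r}>0 .
\end{equation}
Then, on each compact subset of $\R^d\setminus\{0\}$, the law of $X_t$ has for small $t$ a density satisfying \eqref{leandre} uniformly. Consequently, if $[x,y]\subset D$, $x\ne y$ and $s(y-x)>0$, the version $q_t/f_t$ of the conditional expectation satisfies
\[
\E_x[\varphi(X_\tau)\one_{\tau\le t}\mid X_t=y]
=\frac t2\int_{D^c}\varphi(v)\frac{s(v-x)s(y-v)}{s(y-x)}\,dv+o(t).
\]
\end{prop}

The first alternative in \eqref{extra} covers all symmetric processes and all processes of finite variation.

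\section{On the exact size of the remainder term}\label{higher}

In this section $d=1$ and $D=(a,b)$, with $-\infty\le a<b\le\infty$. The scale of the expansion is built from the functions
\[
k_0(t):=1,\qquad k_j(t):=t^{-1}\E[(X_t^+\wedge1)^j]\quad(j\ge1),
\]
which are all $O(t^{-1/2})$. With $(k*l)(t)=\int_0^tk(u)l(t-u)\,du$, we have $k_0^{*(n+1)}(t)=t^n/n!$. Put
\[
\kappa(t):=(k_0^{*3}*k_1)(t)=\frac12\int_0^t(t-u)^2k_1(u)\,du,\qquad
J_\varphi(x,y):=\sum_{v\in\partial D}\varphi(v)s(v-x)s(y-v).
\]
Both theorems below are proved in Appendix \ref{appB}.

\subsection{The second term}

\begin{theorem}\label{second}
Let $s$ be Lipschitz outside each neighborhood of the origin. Let $\varphi$ be bounded, Borel, and continuous at the points of $\partial D$. The following hold uniformly on compact subsets of $D\times D$.
\begin{enumerate}
\item[(i)] If $X$ has infinite variation, then $\kappa(t)/t^3\to\infty$ and
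\[
q_t(x,y)=\frac{t^2}2I_\varphi(x,y)+\kappa(t)\big(J_\varphi(x,y)+o(1)\big).
\]
\item[(ii)] If $X$ has finite variation, then $q_t(x,y)=\frac{t^2}2I_\varphi(x,y)+O(t^3)$.
\end{enumerate}
\end{theorem}

\subsection{Expansion of arbitrary order}

Write $C_b^\infty$ for the space of smooth functions that are bounded together with each of their derivatives.

\begin{theorem}\label{all}
Let $s$ be $C^\infty$ on $\R\setminus\{0\}$, with all derivatives bounded outside each neighborhood of the origin, and let $\varphi\in C_b^\infty$. Fix $p\ge3$ and a compact subset of $D\times D$. There are finitely many sequences $\mathbf j=(j_1,\dots,j_n)$ of nonnegative integers, with $n\ge0$, and smooth functions $c_{\mathbf j}$ such that, uniformly on that set,
\[
q_t(x,y)=\sum_{\mathbf j}c_{\mathbf j}(x,y)\,
\big(k_0^{*3}*k_{j_1}*\dots*k_{j_n}\big)(t)+O(t^p).
\]
\end{theorem}

\begin{remark}
Thus, to every order, the dependence on $t$ is expressed through truncated moments of $X_t^+$ alone. The proof gives a finite procedure for computing the coefficients. Unlike \cite[Theorem 3.1]{FT}, our error terms do not come with numerical constants.
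\end{remark}

\section{Illustrations}\label{examples}

\begin{example}[Exact rates]
As $u\to0$, $\E[X_u^+\wedge1]$ is equivalent to $\sigma\sqrt{u/2\pi}$ if $\Sigma=\sigma^2>0$. It is equivalent to $u^{1/\alpha}\E X_1^+$ if $X$ is strictly $\alpha$-stable with $1<\alpha<2$, and to $cu\log(1/u)$ for the Cauchy process with $s(z)=cz^{-2}$. In these three cases, $\kappa(t)$ is equivalent to
\[
\frac{8\sigma}{15\sqrt{2\pi}}\,t^{5/2},\qquad
\frac{\alpha^3\,\E X_1^+}{(1+\alpha)(1+2\alpha)}\,t^{2+1/\alpha},\qquad
\frac c6\,t^3\log\frac1t,
\]
respectively. The Cauchy process is the test case of \cite{FT}. For it, their approximation $t^2I_1/(2f_t)$ underestimates the exit probability of the bridge, with relative error equivalent to $\frac c3(J_1/I_1)\,t\log(1/t)$.
\end{example}

\begin{example}[Stable processes]
Let $X$ be strictly $\alpha$-stable, $0<\alpha<2$. As $z\to\infty$, $\PP(X_1>z)$ has an asymptotic expansion $\sum_{n\ge1}a_nz^{-n\alpha}$ (Zolotarev \cite[Chapter 2]{Zo}). Inserting it in
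\[
tk_j(t)=t^{j/\alpha}\int_0^{t^{-1/\alpha}}jz^{j-1}\PP(X_1>z)\,dz
\]
shows that, up to $O(t^p)$, $k_j(t)$ is a polynomial plus $t^{j/\alpha-1}(c_j+c_j'\log t)$. Here $c_j'=0$ unless $j/\alpha$ is an integer. By Theorem \ref{all}, for $\varphi\in C_b^\infty$ the function $q_t$ has a complete asymptotic expansion in the terms $t^{2+n+j/\alpha}\log^lt$, with integers $n,j,l\ge0$. No logarithm occurs if $\alpha$ is irrational.
\end{example}

\begin{example}[Straight paths]\label{drift}
Let $X$ be the real pure-jump martingale with $s(z)=z^{-2}$ on the blocks $[-r_n,-r_n/e]$ and $s=0$ elsewhere. Here $r_1=1$ and $r_{n+1}=e^{-7\Lambda_n}$, where $\Lambda_n$ is the $\nu$-mass of the first $n$ blocks. Then (A1)--(A2) hold, and each block contributes $1$ to the compensating drift.

With probability at least $e^{-3\Lambda_n}$, the first $n$ blocks produce no jump before $t_n=3/n$. In that case $X_u=nu+R_u$ on $[0,t_n]$, where $R$ is an independent martingale with $\E R_{t_n}^2\le\frac92r_{n+1}$. For $D=\R\setminus[1,2]$, Kolmogorov's inequality gives
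\[
\PP\big(\tau\le t_n,\ |X_{t_n}-3|\le3\sqrt{r_{n+1}}\big)\ge\tfrac12e^{-3\Lambda_n}.
\]
Hence, for $\varphi\equiv1$, the essential suprema of $q_{t_n}(0,\cdot)$ and of $f_{t_n}$ near $3$ tend to infinity. So \eqref{test} does not yield \eqref{main} without the segment condition, nor does it yield \eqref{leandre} locally uniformly.
\end{example}

\appendix
\section{Proofs of Section \ref{first}}\label{appA}

We repeatedly use the Mecke formula \cite[Theorem 4.4]{LP}: if $\Pi$ is a Poisson process with intensity $\gamma$ and $F\ge0$, then
\[
\E\sum_{z_1,\dots,z_m\in\Pi\ \mathrm{distinct}}F(z_1,\dots,z_m,\Pi)
=\int\E F(z_1,\dots,z_m,\Pi\cup\{z_1,\dots,z_m\})\,\gamma^{\otimes m}(dz).
\]

\subsection{Two Fourier estimates}\label{fourier}

Assume \eqref{test}. In this subsection, constants depend only on $d$ and $H$. Since $H$ is nonincreasing, for $r\le1$ and $r_j=2^{-j}r$ we have
\begin{equation}\label{dyadic}
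r^\beta H(r)\le\sum_{j\ge0}r_j^\beta H(r_{j+1})\le4^\beta\int_0^1u^{\beta-1}H(u)\,du .
\end{equation}
Let $0\le\gamma(z)\le H(|z|)\one_{|z|\le1}$ be such that $\mu(dz):=|z|^2\gamma(z)\,dz$ has mass at most $1$. Put
\[
V(r):=\mu(|z|\le r),\qquad\psi(\xi):=\int(1-\cos\xi\cdot z)\gamma(z)\,dz .
\]
The function $\sqrt{1-\cos u}=\sqrt2\,|\sin(u/2)|$ is even and subadditive. By Minkowski's inequality, so is $\sqrt\psi$.

\begin{lemma}\label{level}
There are $c\in(0,1/12]$ and $C$ such that, for $L\ge1$, the inequality $V(cL^{-2})\ge1/L$ implies $|\{\psi\le L\}|\le CL^{3d}$.
\end{lemma}
\begin{proof}
Let $r_j=2^{-j}cL^{-2}$. Given $\xi_1,\dots,\xi_n\in\{\psi\le L\}$, set
\[
\Phi(z):=\frac1n\sum_{k=1}^n(1-\cos\xi_k\cdot z),\qquad
E_j:=\{|z|\le r_j:\Phi(z)\le4L^2r_j^2\}.
\]
Since $\int\Phi\gamma\le L$, the set $\{\Phi(z)>4L^2|z|^2\}$ has $\mu$-mass at most $1/(4L)$. Let $r_*\ge0$ satisfy $V(r_*)\le1/(4L)$. Removing this set and the ball $\{|z|\le r_*\}$ from $\{|z|\le r_0\}$, and splitting the rest into shells $r_{j+1}<|z|\le r_j$, we get
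\begin{equation}\label{shell}
\frac1{2L}\le\sum_{j:\,r_j>r_*}r_j^2H(r_{j+1})|E_j| .
\end{equation}

(1) \emph{The case $d\ge2$.} Take $n=1$, $\xi_1=\xi\ne0$ and $r_*=0$. On $E_j$ we have $\dist(\xi\cdot z,2\pi\mathbb Z)\le CLr_j$. So $E_j$ is covered by $C(1+r_j|\xi|)$ slabs of width $CLr_j/|\xi|$, and $|E_j|\le CLr_j^d(r_0+|\xi|^{-1})$. By \eqref{dyadic} and \eqref{shell},
\[
\frac1{2L}\le C_1L\big(cL^{-2}+|\xi|^{-1}\big),
\]
with $C_1$ independent of $c$. For $c\le1/(4C_1)$ this gives $|\xi|\le4C_1L^2$, which suffices.

(2) \emph{The case $d=1$.} Suppose that $n>16\pi$ and that the least distance $\Delta$ between the $\xi_k$ is at least $8L$. Subadditivity gives $\psi(\Delta)\le4L$. As $1-\cos u\ge u^2/4$ on $[-1,1]$, we get $V(1/\Delta)\le4\psi(\Delta)/\Delta^2\le1/(4L)$. So we may take $r_*=1/\Delta$.

Fix $j$ with $R:=r_j>1/\Delta$, and put $\theta:=2LR\le1/6$. The kernel $w(z)=(\sin(z/2R)/(z/2R))^2$ has integral $2\pi R$ and exceeds $1/2$ on $[-2R,2R]$. Its Fourier transform vanishes outside $[-1/R,1/R]$. Hence $F(z)=n^{-1}\sum_ke^{i\xi_kz}$ satisfies $\int|F|^2w=2\pi R/n$. Since $|F|\ge1/2$ where $\Phi\le1/2$, the set $G:=\{|z|\le2R:\Phi(z)\le1/2\}$ satisfies
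\[
|G|\le16\pi R/n<R .
\]
In particular, $\Phi>1/2$ somewhere in $[0,R]$. By continuity there are $z_l\in[0,R]$ with $\sqrt{\Phi(z_l)}=3l\theta$, for all integers $0\le l\le1/(6\theta)$. The function $\sqrt\Phi$ is even and subadditive, so $|\sqrt\Phi-3l\theta|\le\theta$ on $z_l+E_j$. These translates are therefore disjoint. They lie in $G$, because $(1/2+1/6)^2<1/2$. Thus
\[
|E_j|\le6\theta|G|\le CLr_j^2/n .
\]
Now \eqref{dyadic} and \eqref{shell} give $n\le CL^2$. Hence every $8L$-separated subset of $\{\psi\le L\}$ has at most $CL^2$ points. Taking a maximal one yields $|\{\psi\le L\}|\le CL^3$.
\end{proof}

\begin{lemma}\label{integrable}
With $m_0:=3\beta+1$, we have $\int|\hat\mu(\xi)|^{m_0}e^{-\psi(\xi)}\,d\xi\le C$.
\end{lemma}
\begin{proof}
For $L\ge1$ let $A_L:=\{\psi\le L,\ |\hat\mu|\ge2/L\}$ and $r=cL^{-2}$. If $V(r)\ge1/L$, then $|A_L|\le CL^{3d}$. Otherwise, the Fourier transform of $|z|^2\gamma\one_{|z|>r}$ has modulus at least $1/L$ on $A_L$, and Plancherel's theorem gives
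\[
|A_L|\le CL^2\int_{|z|>r}|z|^4\gamma^2\le CL^2H(r)\le CL^{2+2\beta}.
\]
In both cases $|A_L|\le CL^{3\beta}$. The sets $A_L$ increase from $A_1=\emptyset$ to $\{\hat\mu\ne0\}$. Outside $A_L$ the integrand is at most $e^{-L}\vee(2/L)^{m_0}\le CL^{-m_0}$. So the integral is at most $C\sum_{i\ge0}2^{-im_0}|A_{2^{i+1}}|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proofkey}

Suppose that $\Sigma$ is invertible, and let $W$ be the Brownian part of $Y$. Then $W_t$ is independent of $(\dev_tY,Y_t-W_t)$. The probability is thus at most $Ct^{-d/2}|B|\,\PP(2U_t\ge\eta)$, and Lemma \ref{tail} applies. From now on $\Sigma=0$, and $t<\varepsilon/2$ is small.

(1) \emph{Some jump exceeds $t$.} Adding a jump $z$ changes $\dev_tY$ by at most $|z|\le\varepsilon$. By the Mecke formula, the paths having a jump of modulus greater than $t$ contribute at most
\[
t\int_{|z|>t}s(z)\,\PP(\dev_tY\ge\eta-\varepsilon,\ Y_t+z\in B)\,dz
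\le tH(t)\,|B|\,\PP(2U_t\ge\eta-\varepsilon).
\]
Since $H(t)\le Ct^{-\beta}$, this is $O(t^p)|B|$ for small $\varepsilon$.

(2) \emph{No jump exceeds $t$.} Let $M$ be the compensated sum of the jumps of modulus at most $t$. On the remaining event, $Y-M$ is a deterministic linear function on $[0,t]$. It therefore suffices to prove the bound for $M$.

The sizes $(z_i)$ of the jumps of $M$ on $[0,t]$ form a Poisson process with intensity $\gamma(z)=ts(z)\one_{|z|\le t}$, and they determine $M_t$. This $\gamma$ is as in Section \ref{fourier}, with $\mu(\R^d)\le t$. Put $Q:=\sum_i|z_i|^2$. Given the sizes, the jump times are $t\upsilon_i$ with $\upsilon_i$ independent and uniform on $[0,1]$, and
\[
M_{tu}-uM_t=\sum_iz_i(\one_{\upsilon_i\le u}-u).
\]
A finite partial sum, divided by $1-u$, is a martingale on $[0,1/2]$. Its terminal value is $\sum\pm z_i$, with independent symmetric signs. The interval $[1/2,1]$ is handled by time reversal. The partial sums over $|z_i|>r$ converge uniformly almost surely along a sequence $r\to0$. So the inequalities of Doob and Khintchine and Fatou's lemma give
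\begin{equation}\label{conditional}
\E[(\dev_tM)^{2m}\mid(z_i)]\le C_mQ^m .
\end{equation}

Let $Q_m$ be the sum of $|z_{i_1}|^2\cdots|z_{i_m}|^2$ over ordered $m$-tuples of distinct indices. Summing over one index at a time shows that $Q_m\ge(Q-m\max_i|z_i|^2)_+^m$. Hence
\begin{equation}\label{factorial}
Q^m\le C_m\Big(Q_m+\sum_i|z_i|^{2m}\Big).
\end{equation}
Let $m\ge m_0$. By the Mecke formula,
\[
\E\Big[\sum_i|z_i|^{2m};\,M_t\in B\Big]\le|B|\sup_z|z|^{2m}\gamma(z)\le Ct^{2m-\beta}|B| .
\]
By the same formula, $B\mapsto\E[Q_m;M_t\in B]$ is the convolution of $\mu^{*m}$ with the law of $M_t$. Its Fourier transform has modulus $|\hat\mu|^me^{-\psi}\le t^{m-m_0}|\hat\mu|^{m_0}e^{-\psi}$. Lemma \ref{integrable} and Fourier inversion now yield
\begin{equation}\label{weighted}
\E[Q^m;\,M_t\in B]\le C_mt^{m-m_0}|B| .
\end{equation}
Take $m=m_0+p$ and apply Markov's inequality conditionally on $(z_i)$, using \eqref{conditional}. \qed

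\subsection{Proof of Theorem \ref{thm1}}\label{proof1}

We first derive a representation with error $O(t^p)$ for any $p\ge3$; it is used again in Appendix \ref{appB}. Fix a small $\varepsilon<\delta$, and let $B\subset\{y:(x,y)\in\mathcal D_\delta\}$.

(1) \emph{No big jump.} On $\{N_t=0,\ \tau\le t,\ X_t\in B\}$, the point $X_\tau$ is at distance at least $\delta$ from $[x,X_t]$. Hence $\dev_tY\ge\delta$, and by Proposition \ref{key} this event has probability $O(t^p)|B|$. This is the only use of (A2). If instead the density of $Y_u$ is $O(u^p)$ on $\{|z|\ge\delta\}$, the same bound follows from the strong Markov property at $\tau$, as in \cite{FT}.

(2) \emph{Other negligible events.} For an event $A$ depending only on $Y$, and $n\ge1$, integration over one big jump gives
\begin{equation}\label{onejump}
\PP_x(A,\ N_t=n,\ X_t\in B)\le\PP(A)\,\frac{t^n\lambda^{n-1}}{n!}\,\|g\|_\infty|B| .
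\end{equation}
So the events $\{N_t\ge p\}$ and $\{N_t\ge1,\ U_t\ge\delta/2\}$ contribute $O(t^p)|B|$.

(3) \emph{The representation.} Let $T_1<T_2<\cdots$ be the times of the big jumps, and $\tau':=\inf\{u\ge T_1:X_u\notin D\}$. On $\{N_t=n\ge1,\ U_t<\delta/2,\ X_t\in B\}$, the path stays in $D$ during $[0,T_1)\cup[T_n,t]$. Therefore, up to $O(t^p)|B|$, the mass that \eqref{defq} gives to $B$ is
\[
\sum_{n=2}^{p-1}\sum_{k=1}^{n-1}\E_x[\varphi(X_{\tau'});\ T_k\le\tau'<T_{k+1},\ N_t=n,\ X_t\in B].
\]
Put $\tau_v:=\inf\{u\ge0:v+Y_u\notin D\}$ and $g_y(v):=g(y-v)$, and define
\begin{align*}
P_uh(v)&:=\E h(v+Y_u),&P_u^Dh(v)&:=\E[h(v+Y_u);\tau_v>u],\\
Sh(v)&:=\int g(w-v)h(w)\,dw,&K_uh(v)&:=\E[\varphi(v+Y_{\tau_v})h(v+Y_u);\tau_v\le u].
\end{align*}
For families of operators write $(A*A')_t=\int_0^tA_uA'_{t-u}\,du$. Note that $SP_u\one_B=\int_BP_ug_y\,dy$. Conditioning on the $T_i$, and setting $i=k-1$ and $j=n-k-1$, we obtain
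\begin{equation}\label{rep}
q_t(x,y)=e^{-\lambda t}\sum_{i+j\le p-3}
\big[P*(SP^D)^{*i}*SK*(SP)^{*j}*P\big]_t\,g_y(x)+O(t^p),
\end{equation}
uniformly on $\mathcal D_\delta$ and in $|\varphi|\le1$. Zeroth convolution powers are omitted.

(4) \emph{Two big jumps.} Let $Y'$ be an independent copy of $Y$. For $p=3$, formula \eqref{rep} reads
\begin{equation}\label{two}
q_t(x,y)=e^{-\lambda t}\iint_{u_0,u_1\ge0,\ u_0+u_1\le t}(\Gamma_{D^c}+\Gamma_D)\,du_0\,du_1+O(t^3),
\end{equation}
where
\[
\Gamma_A:=\E\int_Ag(v-x-Y'_{u_0})\,\varphi(v+Y_{\tau_v})\,g(y-v-Y_{t-u_0})\,\one_{\tau_v\le u_1}\,dv .
\]
By continuity of translations in $L^1$, $\omega_t:=\sup_{u\le t}\E\|g(\cdot-Y_u)-g\|_1$ tends to $0$. For $v\in D^c$ we have $\tau_v=0$, and $g=s$ at $v-x$ and at $y-v$. Hence $|\Gamma_{D^c}-I_\varphi(x,y)|\le2\|g\|_\infty\omega_t$. Moreover,
\[
|\Gamma_D|\le\|g\|_\infty\Big(\omega_t+\int_Dg(v-x)\,\PP\big(U_t\ge\dist(v,D^c)\big)\,dv\Big).
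\]
The last integral is continuous in $x$ and decreases to $0$ as $t\downarrow0$. By Dini's theorem the convergence is uniform for $|x|\le1/\delta$. \qed

\subsection{Proof of Theorem \ref{sharp}}

(1) \emph{Building blocks.} Let $v,\theta\in(0,1)$. If $d\ge2$, let $G$ be a prescribed hyperplane through $0$, and $\rho=1$. If $d=1$, let $G=\rho\mathbb Z$, with $\rho\in(0,1)$ to be chosen. Consider
\[
O:=\{z:r<|z|<\theta,\ \dist(z,G)<\rho\theta|z|\}.
\]
If $d\ge2$, then $\int_O|z|^2H(|z|)\,dz=c_\theta\int_r^\theta u^{d+1}H(u)\,du$ with $c_\theta>0$. If $d=1$, the same integral tends to $2\int_r^\theta(1\wedge2\theta u)u^2H(u)\,du$ as $\rho\to0$. Since \eqref{test} fails, we can choose $r$, and then $\rho$, so that it exceeds $2v$.

The function $H(|z|+)$ is lower semicontinuous and equals $H(|z|)$ almost everywhere. So there is an even $\gamma\in C_c^\infty(O)$ with $0\le\gamma(z)\le H(|z|)/2$ and $\int|z|^2\gamma=v$. For $d\ge2$ we average $\gamma$ over the orthogonal maps preserving $G$.

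Let $Z$ be the compound Poisson process with L\'evy density $\gamma$. Subtracting from each jump its nearest point in the group $G$ leaves a symmetric compound Poisson process. Therefore
\begin{equation}\label{near}
\E\dist(Z_t,G)^2\le t\rho^2\theta^2v .
\end{equation}
Let $E$ be the linear span of $G$. As $\theta\to0$ with $v$ fixed, the jumps tend to zero and the covariance converges. Thus $Z$ converges weakly to a nondegenerate Brownian motion $W$ in $E$, with $\E|W_1|^2=v$.

(2) \emph{Construction.} Choose an even, positive, integrable $s_0\in C_b^\infty$ with $s_0(z)\le H(|z|)/2$. A sum of dilated bump functions with small enough coefficients will do. Let $(y_n)$ list each point of $\mathbb Q^d$ infinitely often. Let $E_n=\R$ if $d=1$, and otherwise let $E_n$ be a hyperplane containing $0$ and $y_n$. Pick a continuous path $w_n$ in $E_n$ that starts at $0$, reaches norm $n$ before time $1/n$, and equals $y_n$ on $[1/n,n]$.

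Put $v_1=1/2$. Given $\gamma_1,\dots,\gamma_{n-1}$ and $v_n$, let $W$ be the Brownian motion associated with $(E_n,v_n)$, and set
\[
\Lambda_n:=\int\Big(s_0+\sum_{k<n}\gamma_k\Big),\qquad
\pi_n:=\tfrac12\,\PP\Big(\sup_{[0,n]}|W-w_n|<\frac1n\Big)>0 .
\]
Take a block $(\gamma_n,Z^n,G_n,\rho_n)$ with parameters $v_n,\theta_n$. Choose $\theta_n$ so small that the support of $\gamma_n$ is disjoint from the earlier ones and
\[
\PP\Big(\sup_{[0,n]}|Z^n-w_n|<\frac1n\Big)\ge\pi_n,\qquad
\sqrt{\theta_n}\le\frac{\pi_ne^{-n\Lambda_n}}n,\qquad\theta_n^2\le v_n .
\]
Then put $v_{n+1}:=v_n\rho_n^2\theta_n/(16n)$.

Let $Z^0$ be compound Poisson with L\'evy density $s_0$, and let $X=\sum_{n\ge0}Z^n$, with independent summands. Its L\'evy density $s=s_0+\sum\gamma_n$ satisfies (i). Since $\int\gamma_n\ge v_n/\theta_n^2\ge1$, the L\'evy measure is infinite, so $X_t$ has a density \cite[Theorem 27.7]{Sa}. The event that $Z^0$ jumps exactly once gives a positive lower bound for it. This proves (ii).

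(3) \emph{Unboundedness.} Let $1/n\le t\le n$. The following three events are independent.
\begin{itemize}
\item The processes $Z^0,\dots,Z^{n-1}$ vanish on $[0,n]$. The probability is $e^{-n\Lambda_n}$.
\item $\sup_{[0,n]}|Z^n-w_n|<1/n$ and $\dist(Z^n_t,G_n)\le\rho_n\sqrt{\theta_n}$. By \eqref{near}, the probability is at least $\pi_n-n\theta_n\ge\pi_n/2$.
\item $\sup_{[0,n]}|\sum_{k>n}Z^k|\le\rho_n\sqrt{\theta_n}$. By Doob's inequality, the probability is at least $1/2$.
\end{itemize}
On their intersection, $\tau\le t$ if $n$ is large, and $X_t$ lies in
\[
B_n:=\{z:|z-y_n|<2/n,\ \dist(z,G_n)\le2\rho_n\sqrt{\theta_n}\}.
\]
As $|B_n|\le C\sqrt{\theta_n}$, we get $\PP(\tau\le t,X_t\in B_n)\ge n|B_n|/(4C)$. Every nonempty open set contains $B_n$ for infinitely many $n$, and (iii) follows. \qed

\subsection{Proof of Proposition \ref{denominator}}

Fix a compact subset of $\{|z|\ge\eta\}$, and take $\varepsilon$ small. On this set, one big jump contributes the density $te^{-\lambda t}\E g(z-Y_t)=ts(z)+o(t)$. Two or more contribute $O(t^2)$, as in \eqref{onejump}. It remains to show that $\PP(|Y_t|\ge\eta,Y_t\in B)\le Ct^2|B|$.

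If $\Sigma$ is invertible, then $|W_t|\ge\eta/2$ or $|Y_t-W_t|\ge\eta/2$. In the first case the density of $W_t$ is exponentially small. In the second we use its bound $Ct^{-d/2}$ and Lemma \ref{tail}.

Let $\Sigma=0$, and keep the notation of Section \ref{proofkey}. Paths with a jump larger than $t$ are treated as in step (1) there. On the other paths $Y_t-M_t$ is deterministic, of modulus at most $Ct+t\int_{t<|z|\le1}|z|s(z)\,dz=o(1)$. So it suffices to bound the probability of $\Omega:=\{|M_t|\ge\eta/2,\ M_t\in B\}$. By \eqref{weighted} with $m=2m_0+4$, we have $\PP(\Omega,Q>\sqrt t)\le Ct^2|B|$.

Split the jumps into two independent Poisson processes of intensity $\gamma/2$, so that $M=M'+M''$ and $Q=Q'+Q''$. Let $n=2m_0+8$. We claim that, for small $t$,
\begin{equation}\label{claim}
\varpi(r):=\PP(|M_t'|\ge\eta/5,\ Q'\le r^2)\le Cr^n\qquad(0<r\le t^{1/4}).
\end{equation}
Put $\Lambda=\int_{|z|>r}\gamma$ and $w=\int_{|z|>r}z\gamma$. On $\{Q'\le r^2\}$, the process $M'$ has no jump larger than $r$. There are three cases.
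\begin{itemize}
\item If $V(r)\ge r$, then $\varpi(r)\le e\,\E e^{-Q'/r^2}\le e^{1-V(r)/(4r^2)}\le e^{1-1/(4r)}$.
\item If $V(r)<r$ and $|w|\le\eta/5$, the compensated sum of the jumps of $M'$ of modulus at most $r$ must have modulus at least $\eta/10$. Bernstein's inequality gives $\varpi(r)\le Ce^{-c/r}$.
\item If $|w|>\eta/5$ and $t$ is small, the first alternative in \eqref{extra} is excluded. Let $\epsilon_t=\int_{|z|\le t}|z|^2s(z)\,dz$, which tends to $0$. The Cauchy--Schwarz inequality gives $|w|^2\le\Lambda t\epsilon_t$, so $1/t\le C\epsilon_t\Lambda$. Hence
\[
c\log^2r\le\nu(|z|>r)\le\Lambda/t+Ct^{-2}\le C\epsilon_t\Lambda^2,
\]
and $\varpi(r)\le e^{-\Lambda/2}\le r^n$ for small $t$.
\end{itemize}
This proves \eqref{claim}. In particular $\PP(\Omega,Q=0)=0$.

Now apply \eqref{factorial} and the Mecke formula to $\E[Q^{m_0};\Omega,Q\le r^2]$. Removing at most $m_0$ points decreases $Q$ and changes $M_t$ by at most $m_0t\le\eta/10$. So one of the two halves, say $M'$, realizes the event in \eqref{claim}. Conditionally on $M'$, the density bounds leading to \eqref{weighted} apply to $M''$, by Lemma \ref{integrable} for $\gamma/2$. Thus
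\[
\PP(\Omega,\ r^2/4<Q\le r^2)\le Cr^{-2m_0}\varpi(r)|B|\le Cr^8|B| .
\]
Summing over $r=2^{-j}t^{1/4}$, $j\ge0$, completes the proof. \qed

\section{Proofs of Section \ref{higher}}\label{appB}

Let $\bar Y$ and $\underline Y$ be the running supremum and infimum of $Y$. By time reversal, $(\underline Y_t,Y_t)$ has the law of $(Y_t-\bar Y_t,Y_t)$.

We use the stick-breaking representation of Pitman and Uribe Bravo \cite{PU}, proved for all L\'evy processes by Gonz\'alez C\'azares and Mijatovi\'c \cite[Theorem 1]{GM}. Let $(\ell_i)$ be the lengths in a uniform stick-breaking of $[0,t]$. Given these, let the $\zeta_i$ be independent, with the laws of $Y_{\ell_i}$. Then
\begin{equation}\label{stick}
(\bar Y_t,Y_t)\overset d=\sum_i(\zeta_i^+,\zeta_i).
\end{equation}
Moreover, by Watterson's formula \cite{Wa}, for $F\ge0$,
\begin{equation}\label{watterson}
\E\sum_{i_1,\dots,i_n\ \mathrm{distinct}}F(\ell_{i_1},\dots,\ell_{i_n})
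=\int_{u_i>0,\ \sum u_i\le t}F(u_1,\dots,u_n)\,\frac{du_1\cdots du_n}{u_1\cdots u_n}.
\end{equation}
In particular, $\vartheta(t):=\E\bar Y_t=\int_0^tu^{-1}\E Y_u^+\,du$, which is Spitzer's formula.

\subsection{Proof of Theorem \ref{second}}

We estimate the two terms in \eqref{two}; now $g$ is Lipschitz. Below, $\omega$ is a bounded nondecreasing function with $\omega(0+)=0$. It may be enlarged from line to line, uniformly for $(x,y)$ in the given compact set. Put $e(t):=t+\E[U_t\omega(U_t)]$.

(1) \emph{The first jump lands outside $D$.} Let $\Psi(x,y):=\int_{D^c}\varphi(v)g(v-x)g(y-v)\,dv$ on $\R^2$. Since $g'\in L^\infty$ and $g\in L^1\cap L^\infty$, we may differentiate under the integral. The gradient is bounded, and it is continuous by continuity of translations in $L^1$ and $L^1_{\rm loc}$. We have $\Gamma_{D^c}=\E\Psi(x+Y'_{u_0},y-Y_{t-u_0})$ and $\E Y_u=O(u)$. Taylor's formula gives
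\[
\Gamma_{D^c}=I_\varphi(x,y)+O(e(t)).
\]

(2) \emph{The first jump lands in $D$.} Up to endpoints,
\begin{equation}\label{layer}
\{v\in D:\tau_v\le u\}=D\cap\big((a,a-\underline Y_u)\cup(b-\bar Y_u,b)\big),
\end{equation}
where an infinite endpoint contributes nothing. For $u\le t$ this set has measure at most $2U_t$. If $2U_t<b-a$, the two intervals are disjoint and lie in $D$. On the interval at $b$, the integrand of $\Gamma_D$ differs from $\varphi(b)s(b-x)s(y-b)$ by at most $\omega(U_t+|Y'_{u_0}|)$, and likewise at $a$. Since $\E[-\underline Y_u]=\vartheta(u)-\E Y_u$, we obtain
\[
\Gamma_D=J_\varphi(x,y)\,\vartheta(u_1)+O(e(t)).
\]

(3) \emph{Conclusion.} We have $\E Y_u^+=uk_1(u)+O(u)$, because $\PP(X_u\ne Y_u)$ and $\E Y_u^2$ are $O(u)$. Hence $\int_0^t(t-u)\vartheta(u)\,du=\kappa(t)+O(t^3)$, and \eqref{two} becomes
\[
q_t(x,y)=\frac{t^2}2I_\varphi(x,y)+\kappa(t)J_\varphi(x,y)+O(t^2e(t)).
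\]
If $X$ has finite variation, then $\E U_t=O(t)$, which gives (ii).

Otherwise, the variation of $Y$ over the grid $t\mathbb Z\cap[0,1]$ tends to infinity almost surely. So $\E|Y_t|/t\to\infty$ by Fatou's lemma. As $\E U_t\le2\vartheta(t)+O(t)$, it follows that $\vartheta(t)/t\to\infty$. For every $\eta>0$,
\[
e(t)\le t+\omega(\eta)\,\E U_t+\eta^{-1}\|\omega\|_\infty\,\E U_t^2,
\]
and so $e(t)=o(\vartheta(t))$. Finally, $\vartheta$ is nondecreasing and subadditive, whence
\[
\int_0^t(t-u)\vartheta(u)\,du\ge\frac{t^2}8\vartheta(t/2)\ge\frac{t^2}{16}\vartheta(t).
\]
Thus $t^3\le t^2e(t)=o(\kappa(t))$, which proves (i). \qed

\subsection{Proof of Theorem \ref{all}}

Let $\eta=\frac12\min(1,b-a)$. Take $\varepsilon$ so small that \eqref{rep} holds and $\PP(U_t\ge\eta)=O(t^{2p})$. Now $g\in C_b^\infty$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $\|h\|_{(l)}$ be the largest supremum norm of a derivative of $h$ of order at most $l$.

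A family $(T_t)_{0<t\le1}$ of linear operators between spaces $C_b^\infty$ is said to be of \emph{class $r$} if
\[
e^{-\lambda t}T_t=\sum_ie_i(t)T^i+t^pR_t,
\]
with the following properties. The sum is finite and the $T^i$ are continuous. Each $e_i$ is a convolution product of functions $k_j$ in which $k_0$ occurs at least $r$ times. For each $l$ there are $l'$ and $C$, independent of $t$, with $\|R_th\|_{(l)}\le C\|h\|_{(l')}$.

Sums, and composition with fixed continuous operators, preserve the class. Under convolution the classes add, because the $e_i$ are integrable and multiplication by $e^{-\lambda t}$ respects convolution. It suffices to prove that $P$, $SP^D$ and $SK$ are of class $1$. Indeed, each term of \eqref{rep} is then of class $3$, and the coefficients $T^ig_y(x)$ are smooth in $(x,y)$.

(1) \emph{The free semigroup.} Let $\mathcal L$ be the generator of $Y$. Iterating Dynkin's formula, as in \cite{FH}, gives
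\begin{equation}\label{dynkin}
\Big\|P_th-\sum_{n=0}^p\frac{t^n}{n!}\mathcal L^nh\Big\|_{(0)}\le Ct^{p+1}\|h\|_{(2p+2)}
\qquad(h\in C_b^{2p+2}).
\end{equation}
These operators commute with derivatives, so $P$ is of class $1$. So is the constant family $\mathrm{Id}$.

(2) \emph{The positive part.} Let $h_j(z)=(z^+\wedge1)^j$. Since $h_j'\in L^1$, we have $Sh_j\in C_b^\infty$. Conditioning on $N_t$ gives
\[
tk_j(t)=e^{-\lambda t}\Big(\E h_j(Y_t)+\sum_{n=1}^p\frac{t^n}{n!}P_tS^nh_j(0)\Big)+O(t^{p+1}).
\]
By \eqref{dynkin} and the tail bound for $U_t$, it follows that
\begin{equation}\label{moment}
e^{-\lambda t}t^{-1}\E[(Y_t^+)^j\chi(Y_t)]=k_j(t)+\text{a polynomial}+O(t^p).
\end{equation}
For $F\in C_b^\infty(\R^3)$, define
\[
A_tF(w):=t^{-1}\E\big[F(w+(Y_t^+,Y_t,0))-F(w)\big],\qquad
\Theta_j:=\frac{(\partial_1+\partial_2)^j-\partial_2^j}{j!},
\]
\[
\phi_w(z):=F(w+(z^+,z,0))-F(w)-\sum_{j=1}^{2p+2}\Theta_jF(w)\,(z^+)^j\chi(z).
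\]
The one-sided derivatives of $\phi_w$ at $0$ agree up to order $2p+2$. So $\phi_w\in C_b^{2p+2}$, with norm at most $C\|F\|_{(2p+2)}$, and $\phi_w(0)=0$. Apply \eqref{dynkin} to $\phi_w$ at the origin, and \eqref{moment} to the subtracted terms. All the resulting operators commute with derivatives in $w$. Hence $A$ is of class $0$.

(3) \emph{The supremum.} Let $\mathcal E_tF(w):=\E F(w+(\bar Y_t,Y_t,0))$ and $\Delta_iF:=F(\cdot+(\zeta_i^+,\zeta_i,0))-F$. By \eqref{stick}, $\mathcal E_tF=\E\prod_i(1+\Delta_i)F$. For finitely many indices, grouping the subsets of size at least $2p$ by their first $2p$ elements gives
\[
\prod_i(1+\Delta_i)=\sum_{n<2p}\ \sum_{i_1<\dots<i_n}\Delta_{i_1}\cdots\Delta_{i_n}
+\sum_{i_1<\dots<i_{2p}}\Delta_{i_1}\cdots\Delta_{i_{2p}}\prod_{i>i_{2p}}(1+\Delta_i).
\]
The last product is a translation, and $\|\Delta_{i_1}\cdots\Delta_{i_n}F\|_{(l)}\le C\|F\|_{(l+n)}|\zeta_{i_1}\cdots\zeta_{i_n}|$. By \eqref{watterson},
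\[
\E\sum_{i_1<\dots<i_n}|\zeta_{i_1}\cdots\zeta_{i_n}|\le\Big(\int_0^t\E|Y_u|\,\frac{du}u\Big)^n=O(t^{n/2}).
\]
We may therefore pass to infinitely many indices and take expectations. Using \eqref{watterson} once more,
\[
\Big\|\mathcal E_tF-\sum_{n<2p}\frac1{n!}(\mathrm{Id}*A^{*n})_tF\Big\|_{(l)}\le Ct^p\|F\|_{(l+2p)} .
\]
Thus $\mathcal E$ is of class $1$.

(4) \emph{The killed semigroup.} For $h\in C_b^\infty(\R)$ put
\[
F_h(m,z,x):=\chi(m)\int_{b-m}^bg(v-x)h(v+z)\,dv+\chi(z-m)\int_a^{a+m-z}g(v-x)h(v+z)\,dv .
\]
Here and below, terms attached to an infinite endpoint are omitted. The map $h\mapsto F_h$ is continuous into $C_b^\infty(\R^3)$. Use \eqref{layer} on $\{U_t<\eta\}$, and then time reversal for the term at $a$. This gives
\[
SP_t^Dh(x)=S(\one_DP_th)(x)-\mathcal E_tF_h(0,0,x)+\mathcal R_th(x).
\]
In the remainder, derivatives in $x$ fall on $g$. Hence
\[
\|\mathcal R_th\|_{(l)}\le C\|g\|_{(l)}\|h\|_{(0)}\,\E[U_t;U_t\ge\eta]\le C_lt^p\|h\|_{(0)} .
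\]
The map $h\mapsto S(\one_Dh)$ is continuous on $C_b^\infty$, since
\[
S(\one_Dh)'=S(\one_Dh')+h(a)g(a-\cdot)-h(b)g(b-\cdot).
\]
So $SP^D$ is of class $1$.

(5) \emph{The exit position.} Apply Dynkin's formula to $(u,z)\mapsto\varphi(z)P_{t-u}h(z)$ along $v+Y$, stopped at $\tau_v\wedge t$. With $\varphi$ acting by multiplication, the result is
\[
K_t=\varphi P_t-P_t^D\varphi+\int_0^tP_u^D(\mathcal L\varphi-\varphi\mathcal L)P_{t-u}\,du .
\]
Composing on the left with $S$ and using steps (1) and (4), we conclude that $SK$ is of class $1$. \qed

\end{document}
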